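\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\F}{\mathbb F_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\di}[1]{{\rm d}({#1})}

\begin{document}
\title[The divisibility problem for finite $p$-groups]
{Finite $p$-groups with at least as many outer automorphisms as central elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The divisibility problem asks for which finite non-abelian $p$-groups $G$ the order of $G$ divides $|\Aut(G)|$, or equivalently, $|Z(G)|$ divides $|\Out(G)|$. There are $p$-groups with bounded $|\Out(G)|$ whose centers have arbitrarily large exponent. We prove that the exponent of $Z(G)$ divides $|\Out(G)|$ for every finite non-abelian metabelian $p$-group $G$. In particular, $|G|$ divides $|\Aut(G)|$ if such a group has cyclic center. We also prove that $|G|$ divides $|\Aut(G)|$ whenever $G$ is abelian-by-cyclic, and whenever $G$ has a self-centralizing elementary abelian normal subgroup. All results hold for every prime. The main tool is a quantitative Gasch\"utz--Uchida theorem: for a finite abelian $p$-group $Q$ and a $Q$-module $A$ of $p$-power order, the order of $H^1(Q,A)$ annihilates the Tate cohomology of $A$ in all degrees.
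\end{abstract}
\maketitle

\section{Introduction}
Suppose that $G$ is a finite $p$-group which is not abelian. Gasch\"utz \cite{G} proved that $p$ divides $|\Out(G)|$, and two strengthenings of his theorem have been studied for decades. The first, Berkovich's conjecture, asks for a non-inner automorphism of order $p$. It was proved for class $3$ in \cite{AG,AGW}, and in general in a recent preprint of K{\i}zmaz \cite{K}.

The second concerns the number of automorphisms: does $|G|$ divide $|\Aut(G)|$ (Problem 12.77 of \cite{Kbook})? This is the same as asking whether $|Z(G)|$ divides $|\Out(G)|$. Gonz\'alez-S\'anchez and Jaikin-Zapirain \cite{GJ} showed that the answer is negative in general. In their examples $|\Out(G)|$ stays bounded while the exponent of $Z(G)$ tends to infinity. It remains to decide which groups have the property. It is known for groups of class $2$ \cite{F}, groups of exponent $p$ \cite{R}, modular groups \cite{DO2}, groups with an abelian maximal subgroup \cite{FT} and, for odd $p$, metacyclic and central-by-metacyclic groups \cite{D,DO1}. A longer list is given in \cite{GJ}.

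We establish the property, for all $p$, in each of the following cases:
\begin{enumerate}
\item $G$ is metabelian and $Z(G)$ is cyclic;
\item $G$ has an abelian normal subgroup with cyclic quotient;
\item $G$ has a self-centralizing elementary abelian normal subgroup.
\end{enumerate}
Case (1) comes from a result on all metabelian $G$: the exponent of $Z(G)$ divides $|\Out(G)|$. Case (2) contains the quoted theorems of \cite{D,DO1,DO2,FT} and removes the restriction to odd primes. Case (3) places no bound on the derived length and contains the theorem on groups of exponent $p$. We do not settle the problem for arbitrary metabelian groups.

In Section 2, we show how the first cohomology group of a finite module controls the other cohomology groups and the homomorphisms into the module.

In Section 3, we count automorphisms attached to a self-centralizing abelian normal subgroup and deal with case (3). As in \cite{AG}, derivations are compared with inner automorphisms, but here the automorphisms may act non-trivially on the module.

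Section 4 treats metabelian groups, and proves cases (1) and (2).

The letter $p$ always stands for a prime, and $\Zp$ for the ring of $p$-adic integers. For a finite $p$-group $X$ we put $\ell(X)=\log_p|X|$, and $\di{X}$ is the least size of a generating set of $X$. We write $p^{\omega(G)}$ for the order of a Sylow $p$-subgroup of $\Out(G)$. Thus $|G|$ divides $|\Aut(G)|$ exactly when $\omega(G)\geq\ell(Z(G))$. Modules are left modules, written additively. For a $Q$-module $A$, the symbols $A^Q$, $A_Q$, $\Der(Q,A)$ and $\widehat H^n(Q,A)$ mean the fixed points, the largest quotient with trivial action, the group of derivations and the Tate cohomology groups. Subrings need not contain $1$. Standard facts on cohomology can be found in \cite{B}.

\section{\bf Estimates in terms of $H^1(Q,A)$}
By the theorem of Gasch\"utz and Uchida \cite{G0,U}, a module of $p$-power order over a finite $p$-group is cohomologically trivial as soon as its first cohomology group vanishes. We need a quantitative version for abelian groups. The following lemma is the classical determinant argument, familiar from the proof of the principal ideal theorem and from the theory of Fitting ideals.

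\begin{lem}\label{square}
Let $Q$ be a finite abelian $p$-group, $\Lambda=\Zp Q$, and let $\varepsilon:\Lambda\to\Zp$ be the augmentation. Let $M$ be a finite $\Lambda$-module.
\begin{enumerate}
\item There is $u\in\Lambda$ such that $uM=0$ and $\varepsilon(u)=|M_Q|$.
\item There is a cohomologically trivial $\Lambda$-module $P$ and an epimorphism $P\to M$ which induces an isomorphism $P_Q\to M_Q$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $M\neq0$. Let $I=\ker\varepsilon$. Choose $m_1,\dots,m_r\in M$ whose images form a basis of the abelian group $M_Q=M/IM$, and let $p^{e_1},\dots,p^{e_r}$ be the orders of these images. Since $\Lambda$ is local, the $m_i$ generate $M$. Hence
$$p^{e_i}m_i=\sum_j\theta_{ij}m_j\qquad\text{for some }\theta_{ij}\in I.$$
Let $T$ be the matrix ${\rm diag}(p^{e_1},\dots,p^{e_r})-(\theta_{ij})$. As $\Lambda$ is commutative, $u=\det T$ annihilates $M$, and $\varepsilon(u)=p^{e_1+\dots+e_r}$. This gives (1).

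Put $\nu=\sum_{q\in Q}(1-q)\in I$ and $T_k=T+p^k\nu\cdot{\rm Id}$. If $p^kM=0$, then the rows of $T_k$ are again relations between the $m_i$. Moreover $\varepsilon(T_k)={\rm diag}(p^{e_1},\dots,p^{e_r})$. If $\chi$ is a non-trivial character of $Q$ with values in an algebraic closure of $\mathbb Q_p$, then
$$\chi(T_k)=\chi(T)+p^k|Q|\cdot{\rm Id},$$
which is singular for at most $r$ values of $k$. So we can choose $k$ such that $p^kM=0$ and $\det T_k$ vanishes at no character of $Q$. Then $T_k$ defines an injective map $\Lambda^r\to\Lambda^r$, whose cokernel $P$ is therefore cohomologically trivial. The natural map $P\to M$ is onto, and $|P_Q|=p^{e_1+\dots+e_r}=|M_Q|$. This gives (2).
\end{proof}

\begin{thm}\label{ann}
Let $Q$ be a finite abelian $p$-group and let $A$ be a $Q$-module of $p$-power order. Then $|H^1(Q,A)|$ annihilates $\widehat H^n(Q,A)$ for every integer $n$.
\end{thm}
\begin{proof}
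Let $|H^1(Q,A)|=p^h$ and $M=\Hom(A,\mathbb Q/\mathbb Z)$. The finite groups $\widehat H^n(Q,A)$ and $\widehat H^{-n-1}(Q,M)$ are dual to each other. In particular $|H_1(Q,M)|=p^h$, and it suffices to show that $p^h$ annihilates the Tate cohomology of $M$.

Take $P\to M$ as in Lemma \ref{square}(2), with kernel $K$. The module $P$ constructed there is finite, since $T_k$ is an injective endomorphism of a free $\Zp$-module of finite rank. Since $H_1(Q,P)=0$, the sequence
$$0\to H_1(Q,M)\to K_Q\to P_Q\to M_Q\to0$$
is exact. Its last non-zero map is an isomorphism, so $|K_Q|=p^h$. By Lemma \ref{square}(1), some $u\in\Zp Q$ with $\varepsilon(u)=p^h$ annihilates $K$. Multiplication by an element of $Q$ induces the identity on $\widehat H^n(Q,K)$, so multiplication by $u$ induces multiplication by $p^h$. Therefore $p^h$ annihilates $\widehat H^{n}(Q,K)\cong\widehat H^{n-1}(Q,M)$ for all $n$.
\end{proof}

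Commutativity cannot be dropped. If the quaternion group of order $8$ acts trivially on $\mathbb Z/8\mathbb Z$, then $H^1$ has order $4$ and $\widehat H^0$ is cyclic of order $8$.

For elementary abelian modules we use another estimate, valid for every $p$-group. The difference of dimensions occurring in it is also the basic invariant in \cite{K}.

\begin{lem}\label{defect}
Let $Q$ be a finite $p$-group and let $A$ be a finite $\F Q$-module. Put $r=\dim A^Q$, $h=\dim H^1(Q,A)$ and $\delta=r-h$. Then
\begin{enumerate}
\item $\dim\Hom_Q(X,A)\geq\delta\dim X$ for every finite $\F Q$-module $X$; in particular $\dim A\geq\delta|Q|$;
\item $\dim\,(q-1)^{p-1}A\geq\delta|Q|/p$ for every $q\in Q$ of order $p$.
\end{enumerate}
\end{lem}
\begin{proof}
The injective hull of $A$ is $F=(\F Q)^r$, and $F^Q=A^Q$. Let $C=F/A$. Then $C^Q\cong H^1(Q,A)$, so $C$ embeds in $(\F Q)^h$. We obtain an exact sequence
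$$0\to A\to(\F Q)^r\to(\F Q)^h.$$

(1) Apply $\Hom_Q(X,-)$ and use $\dim\Hom_Q(X,\F Q)=\dim X$. For the last assertion take $X=\F Q$.

(2) Let $U=\langle q\rangle$. The sequence $0\to A^U\to F^U\to C^U\to H^1(U,A)\to0$ is exact, $\dim F^U=r|Q|/p$ and $\dim C^U\leq h|Q|/p$. Thus
$$\dim A^U-\dim H^1(U,A)\geq\delta|Q|/p.$$
Since $U$ is cyclic and $A$ is finite, $H^1(U,A)$ has the same order as $\widehat H^0(U,A)=A^U/(q-1)^{p-1}A$, and (2) follows.
\end{proof}

\section{\bf Counting non-inner automorphisms}
In this section and the next, $G$ is a finite non-abelian $p$-group and $A$ is an abelian normal subgroup with $C_G(A)=A$. Every maximal abelian normal subgroup of $G$ has this property. We use the following notation:
$$Q:=G/A,\qquad Z:=Z(G)=A^Q,\qquad E:=\End_Q(A),\qquad h:=\ell(H^1(Q,A)),$$
and $\xi\in H^2(Q,A)$ is the class of the extension $G$. Note that $Q\neq1$ acts faithfully on $A$, so we regard $Q$ as a subgroup of $\Aut(A)$. The group $H^2(Q,A)$ is a left $E$-module.

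\begin{lem}\label{count}
If $\fn$ is a nilpotent subring of $E$ and $\fn\xi=0$, then
$$\omega(G)\geq h+\ell(\fn)-\ell\big(Q\cap(1+\fn)\big).$$
\end{lem}
\begin{proof}
The set $1+\fn$ is a group of $Q$-automorphisms of $A$, of order $|\fn|$. Let $S$ be the group of those automorphisms of $G$ which normalize $A$, induce the identity on $G/A$ and restrict on $A$ to an element of $1+\fn$. Every element of $1+\fn$ fixes $\xi$, and hence extends to an element of $S$. The kernel of the restriction map $S\to1+\fn$ is isomorphic to $\Der(Q,A)$. (These two statements are the standard description of the automorphisms of an extension; see \cite{W}.) So $S$ is a $p$-group of order $|A:Z|\,p^h\,|\fn|$.

If conjugation by $g$ belongs to $S$, then $gA\in Q\cap(1+\fn)$. Hence $S$ contains at most $|A:Z|\,|Q\cap(1+\fn)|$ inner automorphisms, and the inequality follows.
\end{proof}

\begin{thm}\label{elementary}
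If a finite non-abelian $p$-group $G$ has a self-centralizing elementary abelian normal subgroup, then $|G|$ divides $|\Aut(G)|$.
\end{thm}
\begin{proof}
Let $A$ be such a subgroup, $r=\dim Z$ and $\delta=r-h$. We must show that $\omega(G)\geq r$. If $\delta\leq0$, this is Lemma \ref{count} with $\fn=0$. If $|Q|=p$, then $G$ has an abelian maximal subgroup and the conclusion is the theorem of \cite{FT} quoted in Section 1. So assume that $\delta\geq1$ and $|Q|>p$.

Let $\fa=\{f\in E\mid f\xi=0\}$, a left ideal of $E$. We first show that
\begin{equation}\label{big}
\dim\fa\geq\delta|Q|.
\end{equation}
Let $\Delta$ be the augmentation ideal of $\F Q$. There are natural isomorphisms $\Hom_Q(\Delta,A)\cong\Der(Q,A)$ and $\Ext^1_{\F Q}(\Delta,A)\cong H^2(Q,A)$. Let $0\to A\to X\to\Delta\to0$ be the extension of $\F Q$-modules corresponding to $\xi$. Applying $\Hom_Q(-,A)$ gives an exact sequence
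$$0\to\Der(Q,A)\to\Hom_Q(X,A)\to\fa\to0.$$
Here $\dim\Der(Q,A)=\dim A-\delta$. By Lemma \ref{defect}(1),
$$\dim\fa\geq\delta(\dim A+|Q|-1)-(\dim A-\delta)\geq\delta|Q|,$$
which is \eqref{big}. We now separate two cases.

\textbf{Case a.} The ring $\fa$ is nilpotent.

By Lemma \ref{count} and \eqref{big},
$$\omega(G)\geq h+\delta|Q|-\ell(Q)\geq h+\delta|Q|-(|Q|-1)\geq h+\delta=r.$$

\textbf{Case b.} The ring $\fa$ is not nilpotent.

Being finite, $\fa$ contains an idempotent $e\neq0$. Composing $e$ with a non-zero $Q$-homomorphism $eA\to\F$, we get a non-zero $Q$-homomorphism $\varphi:A\to\F$ with $\varphi=\varphi e$. For $z\in Z\cap\ker\varphi$ define $f_z\in E$ by $f_z(a)=\varphi(a)z$. Then $f_z=f_ze\in\fa$, and these maps form a subring $\fn$ with $\fn^2=0$.

Suppose that $1\neq q\in Q\cap(1+\fn)$. Then $q$ has order $p$ and $\dim\,(q-1)A=1$. This contradicts Lemma \ref{defect}(2), because $\delta|Q|/p>1$. Thus $Q\cap(1+\fn)=1$, and Lemma \ref{count} gives
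$$\omega(G)\geq h+\dim(Z\cap\ker\varphi).$$
If $\varphi(Z)=0$, the right side is at least $r$. Otherwise $\varphi$ splits, so the trivial module $\F$ is a direct summand of $A$. Then $h\geq\di{Q}\geq1$, and the right side is $h+r-1\geq r$.
\end{proof}

\begin{cor}\label{powers}
Let $G$ be a finite non-abelian $p$-group in which no non-trivial central element is a $p$-th power. Then $|G|$ divides $|\Aut(G)|$.
\end{cor}
\begin{proof}
Let $V$ be maximal among the elementary abelian normal subgroups of $G$. If $C_G(V)\neq V$, choose $y\in C_G(V)$ such that $yV$ is central of order $p$ in $G/V$. Every conjugate of $y$ has the form $yv$ with $v\in V$, and $(yv)^p=y^p$. So $y^p$ is central, and hence trivial. Then $\langle y\rangle V$ is an elementary abelian normal subgroup larger than $V$, which is impossible. Therefore $C_G(V)=V$ and Theorem \ref{elementary} applies.
\end{proof}

\section{\bf Metabelian $p$-groups}
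If $G$ is metabelian, we may take for $A$ a maximal abelian normal subgroup containing $G'$. Then $Q$ is abelian, and it generates a central subring $R$ of $E$. This is a finite local ring. We denote by $J$ its ideal generated by the elements $q-1$ with $q\in Q$, and by $\fm=pR+J$ its maximal ideal, which has index $p$. Since $Q\subseteq1+J$, we have
\begin{equation}\label{J}
\ell(J)\geq\ell(Q).
\end{equation}
We will use the following refinement of the theorem of Gasch\"utz.

\begin{lem}[Schmid \cite{S}]\label{schmid}
If $G$ is a finite non-abelian $p$-group, then the kernel of the restriction map $\Out(G)\to\Aut(Z(G))$ has order divisible by $p$.
\end{lem}

\begin{thm}\label{exponent}
Let $G$ be a finite non-abelian metabelian $p$-group. Then the exponent of $Z(G)$ divides $|\Out(G)|$. In particular, if $Z(G)$ is cyclic then $|G|$ divides $|\Aut(G)|$.
\end{thm}
\begin{proof}
Let $p^e$ be the exponent of $Z$. The ring $R/J$ is a quotient of $\mathbb Z$, and $Z$ is a module over it. So $R/J\cong\mathbb Z/p^k\mathbb Z$ with $k\geq e$.

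Suppose first that $h\geq1$, and put $\fn=J+p^hR$. This ideal lies in $\fm$, so it is nilpotent. The ideal $J$ annihilates $H^2(Q,A)$, because $Q$ acts trivially on its own cohomology. By Theorem \ref{ann}, so does $p^h$. Hence $\fn\xi=0$. Also $\ell(\fn)\geq\ell(J)+k-h$. Now Lemma \ref{count} and \eqref{J} yield
$$\omega(G)\geq h+\ell(J)+k-h-\ell(Q)\geq k\geq e.$$

Suppose now that $h=0$. By Theorem \ref{ann}, $H^2(Q,A)=0$, so $G$ splits over $A$. For each integer $n\equiv1\pmod p$, multiplication by $n$ on $A$ therefore extends to an automorphism of $G$. These automorphisms induce on $Z$ a group of order $p^{e-1}$. Together with Lemma \ref{schmid} this gives $\omega(G)\geq e$.
\end{proof}

When the center is not cyclic, the ring $R$ may be too small, and we use endomorphisms of $A$ with image in $Z$.

\begin{lem}\label{subring}
Suppose that $Q$ is cyclic and $Z$ is not cyclic. Then $E$ has a nilpotent subring $\fn$ such that
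$$\ell(\fn)\geq\ell(Z)+\ell(Q)-1,$$
with strict inequality if $\di{A_Q}=\di{Z}$.
\end{lem}
\begin{proof}
Let $Q=\langle x\rangle$ and $\pi=x-1$, so that $J=\pi R$. The kernel and the cokernel of $\pi$ on $A$ are $Z$ and $A_Q$. Hence $\ell(A_Q)=\ell(Z)$. Put $g=\di{A_Q}$ and $r=\di{Z}\geq2$.

Let $W=A/\fm A$, a vector space of dimension $g$, and let $W_0$ be the image of $Z$ in $W$. Put $t=\dim W_0$. Then $t\leq r$. Also $t\leq g-1$, since $W_0=W$ would give $A=Z$ by Nakayama's lemma. Choose a basis $w_1,\dots,w_g$ of $W$ whose first $t$ members span $W_0$, and define
$$\fn=\{f\in E\mid fw_i\in\langle w_1,\dots,w_{i-1}\rangle\text{ for }1\leq i\leq g\}.$$
This is a subring containing $\fm$. It is nilpotent, because $\fn^gA\subseteq\fm A$ and $\fm$ is nilpotent and central in $E$.

The kernel of multiplication by $\pi$ on $E$ is $E_0=\Hom(A_Q,Z)$. Put $\fn_0=\fn\cap E_0$. Since $\pi\fn\supseteq\pi\fm$ and $\pi\fm$ has index at most $p$ in $J$, \eqref{J} gives
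$$\ell(\fn)=\ell(\fn_0)+\ell(\pi\fn)\geq\ell(\fn_0)+\ell(Q)-1.$$
So it remains to prove that $\ell(\fn_0)\geq\ell(Z)$, with strict inequality if $g=r$.

An element of $E_0$ maps $W$ into $W_0$. It belongs to $\fn$ exactly when its matrix on $W_0$ is strictly triangular. Therefore
\begin{equation}\label{tri}
\ell(\fn_0)\geq\ell(E_0)-\tfrac12t(t+1).
\end{equation}
Let $p^{e_1}\geq\dots\geq p^{e_r}$ be the invariants of $Z$. Either $p^{e_i}A_Q=0$, or one of the $g$ cyclic factors of $A_Q$ has order greater than $p^{e_i}$. Hence
\begin{equation}\label{hom}
\ell(E_0)=\sum_{i=1}^r\ell(A_Q/p^{e_i}A_Q)\geq\sum_{i=1}^r\min\{\ell(Z),\,e_i+g-1\}.
\end{equation}
Note that $\ell(Z)\geq e_i+r-1$ for every $i$.

\textbf{Case a.} Let $g\leq r$.

By \eqref{hom}, $\ell(E_0)\geq\ell(Z)+r(g-1)$. Since $t(t+1)\leq g(g-1)\leq r(g-1)$, we deduce from \eqref{tri} that
$$\ell(\fn_0)\geq\ell(Z)+\tfrac12r(g-1).$$
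This is at least $\ell(Z)$, and it exceeds $\ell(Z)$ if $g=r$.

\textbf{Case b.} Let $g>r$.

Now $\ell(Z)=\ell(A_Q)\geq g>r$, so $e_1\geq2$. Thus $\ell(Z)\geq e_i+r$ for $i\geq2$, and \eqref{hom} gives
$$\ell(E_0)\geq(e_1+r-1)+\sum_{i=2}^r(e_i+r)=\ell(Z)+r^2-1.$$
As $r\geq2$, we have $r^2-1\geq\frac12r(r+1)\geq\frac12t(t+1)$. So $\ell(\fn_0)\geq\ell(Z)$ by \eqref{tri}.
\end{proof}

\begin{thm}\label{abycyclic}
Let $G$ be a finite non-abelian $p$-group having an abelian normal subgroup with cyclic quotient. Then $|G|$ divides $|\Aut(G)|$.
\end{thm}
\begin{proof}
Enlarge the given subgroup to a maximal abelian normal subgroup $A$. Then $Q$ is cyclic. By Theorem \ref{exponent} we may assume that $Z$ is not cyclic. Let $\fn$ be the subring provided by Lemma \ref{subring}. Since $Q$ is cyclic and $A$ is finite, every Tate cohomology group of $A$ has order $p^h$.

If $h=0$, then $\xi=0$ and the norm map is an isomorphism $A_Q\to Z$. So $\ell(\fn)\geq\ell(Z)+\ell(Q)$, and Lemma \ref{count} gives $\omega(G)\geq\ell(Z)$.

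If $h\geq1$, then $\fn H^2(Q,A)$ is a proper subgroup of $H^2(Q,A)$, because $\fn$ is nilpotent. Hence $\ell(\fn\xi)\leq h-1$. The set $\fn'=\{f\in\fn\mid f\xi=0\}$ is a nilpotent subring of $E$, and
$$\ell(\fn')=\ell(\fn)-\ell(\fn\xi)\geq\ell(Z)+\ell(Q)-h.$$
Applying Lemma \ref{count} to $\fn'$, we again obtain $\omega(G)\geq\ell(Z)$.
\end{proof}

\begin{cor}
For every prime $p$, if $G$ is a finite non-abelian $p$-group and $G/Z(G)$ is metacyclic, then $|G|$ divides $|\Aut(G)|$.
\end{cor}
\begin{proof}
Let $B/Z(G)$ be a cyclic normal subgroup of $G/Z(G)$ with cyclic quotient. Then $B$ is abelian, and Theorem \ref{abycyclic} applies.
\end{proof}

\end{document}
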